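\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Sh}{\mathsf{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\tl}{\tilde}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exponential Instability of Orbits in Frozen $N$-Body Potentials}
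\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test particle moves in the Newtonian field of $N$ fixed masses $1/N$, drawn independently from a density $\rho$ on $\R^3$. As $N\to\infty$, its orbit approaches an orbit of the smooth potential. Simulations have long suggested that it nevertheless remains exponentially unstable at a rate which does not decay with $N$, even if the smooth potential is integrable. This is the frozen $N$-body form of Miller's instability. We prove it for unsoftened point masses and non-periodic orbits, with $N\to\infty$ taken before $t\to\infty$. The tangent map converges in law to the solution of a Jacobi equation driven by a matrix-valued Cauchy process, and this solution grows exponentially. We also find the sharp threshold for the softening length $\ep_N$: the instability persists if $\ep_N\sqrt N$ stays bounded, while the tangent map of the smooth potential is recovered if $\ep_N\sqrt N\to\infty$. The force is not truncated at any distance.
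\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Frozen $N$-Body Model and Its Continuum Limit}
Let $\rho$ be a bounded probability density on $\R^3$, and let $a_1,\dots,a_N$ be independent points with density $\rho$. The \emph{frozen $N$-body model} is the equation
\begin{equation}\label{eq:frozen}
\ddot X_N=F_N(X_N),\qquad F_N(x)\coloneqq\frac1N\sum_{j=1}^N K_{\ep_N}(x-a_j),\qquad K_\ep(x)\coloneqq-\frac{x}{(|x|^2+\ep^2)^{3/2}}.
\end{equation}
Here $\ep_N\ge0$ is the Plummer softening length, and $\ep_N=0$ is Newton's law. In stellar dynamics, \eqref{eq:frozen} is the standard model for the effect of the graininess of a galaxy on a single orbit. Its continuum limit is
\begin{equation}\label{eq:smooth}
\ddot Y=F(Y),\qquad F\coloneqq K_0\ast\rho,\qquad V\coloneqq\dot Y.
\end{equation}
We give \eqref{eq:frozen} and \eqref{eq:smooth} the same deterministic initial position and velocity. In these units, a bound orbit crosses the system in a time of order one.

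The sensitivity of the orbit to its initial data is measured by the \emph{tangent map} $J_N(t)$. This is the $6\times6$ fundamental matrix of the Jacobi equation
\begin{equation}\label{eq:jac}
\dot\xi=\eta,\qquad \dot\eta=\nabla F_N(X_N(t))\,\xi .
\end{equation}
We write $J_\infty(t)$ for the tangent map of \eqref{eq:smooth}. On a regular orbit of an integrable potential, $J_\infty$ grows at most linearly. We ask whether $J_N$ converges to $J_\infty$ and, if it does not, how its $e$-folding time depends on $N$.

\subsection{Prior Results}
Miller \cite{Miller} discovered numerically that nearby solutions of the gravitational $N$-body problem separate exponentially fast. The dependence of the rate on $N$ has been debated ever since. Gurzadyan and Savvidy \cite{GS} proposed a time scale of $N^{1/3}$ crossing times, whereas the simulations of Kandrup and Smith \cite{KS} gave a time comparable to one crossing time. Goodman, Heggie, and Hut \cite{GHH} explained the latter by a statistical model of independent encounters. In their model the instability is caused by impact parameters of order $N^{-1/2}$, and it is weakened by softening above that scale. See \cite{HM} for simulations at larger $N$.

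Valluri and Merritt \cite{VM} and Kandrup and Sideris \cite{KSi} studied the frozen model \eqref{eq:frozen}. They found that the orbits look more and more like those of \eqref{eq:smooth} as $N$ increases, while their Lyapunov exponents show no sign of decreasing. Di Cintio and Casetti \cite{DC} later re-examined the continuum limit, and reported exponents which do decrease with $N$ in some softened models. All of these works are numerical or heuristic.

The rigorous literature mainly concerns the orbits themselves. The mean-field limit for smooth forces is due to Braun and Hepp \cite{BH}, among others. Lazarovici and Pickl \cite{LP} treated Newton's force with a cutoff, and He and Lin \cite{HL} recently removed the cutoff for short times. Velocity diffusion in a weak random field was derived by Kesten and Papanicolaou \cite{KP}, and Nota, Simonella, and Vel\'azquez \cite{NSV} analyzed the fields and kinetic time scales of long-range Lorentz gases. The closest rigorous result on derivatives of the force appears to be the law of the shear of a single plane of random point lenses, studied by Petters, Rider, and Teguia \cite{PRT}. There the point of evaluation does not depend on the masses. We know of no earlier theorem which identifies the limit of $J_N$ or proves that it grows at a rate independent of $N$.

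\subsection{Overview of Main Results}
We work with orbits which do not retrace their own path. Self-crossings are allowed.

\begin{mydef}\label{def:adm}
A solution $Y$ of \eqref{eq:smooth} is \emph{admissible} on $[0,T]$ if $\rho$ is Lipschitz in a neighborhood of $Y([0,T])$, the velocity $V$ does not vanish on $[0,T]$, and $t\mapsto(Y(t),V(t))$ is injective on $[0,T]$.
\end{mydef}

Let $P(t)$ be the orthogonal projection onto the plane $V(t)^\perp$. Let $\Xi$ be a Poisson point process on $\{(t,z):t\geq 0,\ z\in V(t)^\perp\}$ with intensity $\rho(Y(t))|V(t)|\,dt\,dz$. A point $(t,z)$ stands for an encounter at time $t$ with impact vector $z/\sqrt N$. For $\sigma\in[0,\infty)$, set
\begin{align}
\Lambda_\sigma(t,z)&\coloneqq\frac{2}{|V(t)|}\,\frac{2z\otimes z-(|z|^2+\sigma^2)P(t)}{(|z|^2+\sigma^2)^2},\label{eq:Lam}\\
L_\sigma(t)&\coloneqq\int_0^t\big(\nabla F(Y)+2\pi\rho(Y)P\big)\,ds+\lim_{m\to\infty}\sum_{\substack{(s,z)\in\Xi\\ s\le t,\ |z|<m}}\Lambda_\sigma(s,z).\label{eq:L}
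\end{align}
The limit exists by Lemma \ref{lem:constr}. We denote by $J_\sigma$ the fundamental matrix of
\begin{equation}\label{eq:limit}
d\xi=\eta\,dt,\qquad d\eta=dL_\sigma\,\xi,
\end{equation}
which is defined pathwise in Section \ref{ssec:rough}. We also put $L_\infty(t)\coloneqq\int_0^t\nabla F(Y)\,ds$, so that \eqref{eq:limit} with $\sigma=\infty$ gives the smooth tangent map $J_\infty$.

\begin{thm}[Main result I]\label{thm:conv}
Let $Y$ be admissible on $[0,T]$. Suppose that $\ep_N\to0$ and $\ep_N\sqrt N\to\sigma\in[0,\infty]$. Then $X_N$ exists on $[0,T]$ with probability tending to one, and $\sup_{[0,T]}|X_N-Y|\to0$ in probability. The finite-dimensional distributions of $(J_N(t))_{t\le T}$ converge to those of $(J_\sigma(t))_{t\le T}$.
\end{thm}

The value given to $J_N$ after a collision plays no role. For $\sigma=\infty$, the theorem says that $J_N(t)\to J_\infty(t)$ in probability. For finite $\sigma$, the limit is exponentially unstable, whatever the smooth dynamics may be.

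\begin{thm}[Main result II]\label{thm:growth}
Let $Y$ be admissible on every interval $[0,T]$, and suppose that there are positive constants $\rho_0,v_0,v_1,H_0$ such that
\begin{equation}\label{eq:unif}
\rho(Y(t))\ge\rho_0,\qquad v_0\le|V(t)|\le v_1,\qquad|\nabla F(Y(t))|\le H_0\qquad\forall t\ge0.
\end{equation}
Suppose that $\ep_N\sqrt N\to\sigma<\infty$; the choice $\ep_N=0$ is allowed. Then there are constants $0<\gamma<\gamma'<\infty$ and $C$, depending only on $\sigma$, $\|\rho\|_{L^\infty}$, and the constants in \eqref{eq:unif}, such that
\begin{equation}
\liminf_{N\to\infty}\PP\big(e^{\gamma t}<\|J_N(t)\|<e^{\gamma' t}\big)\ge1-Ce^{-\gamma t}\qquad\forall t>0.
\end{equation}
\end{thm}

\begin{remark}
For the Plummer sphere $\rho(x)=\frac3{4\pi}(1+|x|^2)^{-5/2}$, every bound, non-radial, non-periodic orbit satisfies the hypotheses, and $J_\infty$ grows at most linearly. On such an orbit, the $e$-folding time is of order one when $\ep_N\lesssim N^{-1/2}$, and there is no exponential growth in the limit when $\ep_N\gg N^{-1/2}$. This is the threshold predicted in \cite{GHH}.
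\end{remark}

\begin{remark}
For $\sigma=0$, the sum in \eqref{eq:L} is a Cauchy process. By the exponential formula for Poisson sums, its characteristic function at a symmetric matrix $\Theta$ is
\[
\exp\Big(-2\sqrt2\,\pi\int_0^t\rho(Y)\,|\Theta^\circ|\,ds\Big),
\]
where $|\Theta^\circ|$ is the Frobenius norm of the part of $P\Theta P$ which is trace-free on $V^\perp$. In particular, it does not depend on the speed. The drift $2\pi\rho P$ records that the orbit runs through vacuum and misses the focusing due to the smooth density. For $\sigma>0$, it is cancelled on average by the jumps. This effect is familiar for light rays in a clumpy universe \cite{Zel,DR}, and \eqref{eq:limit} is a close relative of the numerical lensing model of Holz and Wald \cite{HW}.
\end{remark}

\begin{remark}
Our results have three limitations. The masses are fixed, so Miller's instability for the fully self-consistent $N$-body problem remains open. We let $N\to\infty$ first, and claim nothing about $t\to\infty$ at fixed $N$. Finally, periodic orbits are covered only for less than one period.
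\end{remark}

\subsection{Road Map of the Proofs}
The tangent map is a continuous function of the integrated tidal field
\[
L^N(t)\coloneqq\int_0^t\nabla F_N(X_N(s))\,ds .
\]
Theorem \ref{thm:conv} therefore reduces to the following proposition.

\begin{prop}\label{prop:key}
Under the hypotheses of Theorem \ref{thm:conv}, $X_N$ exists on $[0,T]$ with probability tending to one, and $\sup_{[0,T]}|X_N-Y|\to0$ in probability. For every finite set $\Tc\subset[0,T]$,
\[
\big(L^N,(L^N(t))_{t\in\Tc}\big)\longrightarrow\big(L_\sigma,(L_\sigma(t))_{t\in\Tc}\big)
\]
in law in $L^2([0,T];\R^{3\times3})\times(\R^{3\times3})^{\Tc}$.
\end{prop}

One cannot simply replace $X_N$ by $Y$ in $L^N$. The relevant masses lie within $N^{-1/2}$ of the orbit, and $X_N-Y$ is expected to be larger than this by a factor $\sqrt{\ln N}$. Moreover, the force has infinite range, so the orbit depends on each mass long before reaching it.

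We separate the masses lying in a tube of radius slightly larger than $N^{-1/2}$ around $Y$ from the others. We then construct a \emph{causal} path, on which each mass in the tube acts only once, by an impulse. Although this path depends on all earlier encounters, a measure-preserving reflection turns its impact vectors into an exact Poisson process. Finally, we show that the true orbit follows the causal path to within $N^{-0.55}$, which is well below every impact parameter. The time integral of the Lipschitz constant of the force is only bounded by a power of $\ln N$. This is enough because Newton's equation is of second order, an observation of Lazarovici and Pickl \cite{LP}.

For Theorem \ref{thm:growth}, we write $J_\sigma$ as a product of independent matrices, which are not identically distributed. We remove the neutral directions and prove a spectral gap for the action of each factor on $L^2(\R^4)$. This approach to Furstenberg's theorem \cite{Fur} is due to Virtser \cite{Vir}, and Goldsheid \cite{Gol} has applied it to non-stationary products.

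\subsection{Organization of the Article}
Section \ref{sec:pre} contains the deterministic tools. In Section \ref{sec:limit}, we construct $L_\sigma$ and prove that $J_\sigma$ grows exponentially. Section \ref{sec:key} proves Proposition \ref{prop:key} in five steps, and Section \ref{sec:main} deduces the two theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic Notation}
The symbol $A\lesssim B$ means $A\le CB$ with $C$ independent of $N$ and $\ep$. Except in Sections \ref{ssec:trans}--\ref{ssec:growth}, the constant may depend on $\rho$, $Y$, $T$, and $\Tc$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. Factors $N^{o(1)}$ are deterministic. For a square matrix $Q$, we denote the associated shear by
\[
\Sh(Q)\coloneqq\begin{pmatrix}I&0\\Q&I\end{pmatrix},\qquad\text{so that}\qquad\Sh(Q)\Sh(Q')=\Sh(Q+Q').
\]

For $m=0,1,2$, the kernel satisfies
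\begin{equation}\label{eq:K}
|\nabla^mK_\ep(x)|\lesssim(|x|+\ep)^{-2-m},\qquad|\nabla^m(K_\ep-K_0)(x)|\lesssim\ep^2|x|^{-4-m}.
\end{equation}
Direct integration gives $\int_\R K_\ep(x+sV)\,ds=-2Px/(|V|(|Px|^2+\ep^2))$ if $Px\neq0$. Hence, for nonzero $p\in V(t)^\perp$,
\begin{equation}\label{eq:line}
\begin{split}
\frac1N\int_\R K_\ep(p+sV(t))\,ds&=-\frac{2p}{N|V(t)|(|p|^2+\ep^2)}\eqqcolon\kappa(t,p),\\
\frac1N\int_\R\nabla K_\ep(p+sV(t))\,ds&=\Lambda_{\ep\sqrt N}(t,\sqrt Np).
\end{split}
\end{equation}

\subsection{Geometry of the Orbit}
Let $Y$ be admissible on $[0,T]$. Put $\Gamma\coloneqq Y([0,T])$ and $d(a)\coloneqq\dist(a,\Gamma)$. By standard potential theory, $F$ is bounded on $\R^3$ and is of class $C^{1,1/2}$ near $\Gamma$, where $\nabla F$ is symmetric.

\begin{lemma}\label{lem:geom}
There is a finite set $\Sc\subset[0,T]$, containing $\{0,T\}\cup\Tc$, such that
\begin{equation}\label{eq:chord}
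|Y(s)-Y(t)|\gtrsim\min\{|s-t|,\dist(t,\Sc)\}\qquad\forall s,t\in[0,T].
\end{equation}
Moreover, for $m\in\{2,3\}$, $a,x\in\R^3$, and $0<u\le\min\{\ell,1\}$,
\begin{equation}\label{eq:vol}
\int_0^T\frac{dt}{(|Y(t)-a|+\ep)^{m}}\lesssim\frac1{(d(a)+\ep)^{m-1}},\qquad|\{d<u\}\cap B(x,\ell)|\lesssim u^2\min\{\ell,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $V\ne0$, we have $|Y(s)-Y(t)|\gtrsim|s-t|$ when $|s-t|$ is small. So $\Gamma$ is a finite union of bi-Lipschitz arcs, and \eqref{eq:vol} follows.

Suppose that $Y(s_0)=Y(t_0)$ with $s_0\neq t_0$. Conservation of energy gives $|V(s_0)|=|V(t_0)|$. The case $V(s_0)=V(t_0)$ is excluded by injectivity. If $V(s_0)=-V(t_0)$, then uniqueness gives $Y(s_0+u)=Y(t_0-u)$, so $V$ vanishes at $(s_0+t_0)/2$, which is also excluded. The two velocities are thus linearly independent, and near $(s_0,t_0)$,
\[
|Y(s)-Y(t)|\gtrsim|s-s_0|+|t-t_0|.
\]
Such pairs are isolated and form a compact set, so there are finitely many. Let $\Sc$ consist of their coordinates together with $\{0,T\}\cup\Tc$. Then \eqref{eq:chord} holds near these pairs and near the diagonal, and it holds elsewhere by compactness.
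\end{proof}

We shall use the parallel frame of $V^\perp$. This is the $3\times2$ matrix $E(t)$ which solves
\begin{equation}\label{eq:frame}
\dot E=-\frac{Vf^{\top}}{|V|^2},\qquad f\coloneqq E^\top F(Y)\in\R^2,
\end{equation}
starting from an orthonormal basis of $V(0)^\perp$. Equation \eqref{eq:frame} preserves the relations $E^\top V=0$ and $E^\top E=I$.

\subsection{A Second-Order Gronwall Lemma}
The next lemma is a version, for measure coefficients, of the square-root gain in \cite{LP}. The time gaps in its proof are exploited in a similar way in \cite{HL}.

\begin{lemma}\label{lem:gron}
Let $\tau\le T$, and let $\mu$ be a positive measure on $[0,\tau]$ of mass at most $M$. Suppose that $D$ is absolutely continuous, $D(0)=0$, and $|\dot D(t)|\le e(t)+\int_{[0,t]}|D|\,d\mu$ for a.e.\ $t\le\tau$. Then
\[
\sup_{[0,\tau]}|D|\le\|e\|_{L^1}\exp\big(2\sqrt{MT}\big).
\]
\end{lemma}

\begin{proof}
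Integration gives $|D(t)|\le\|e\|_{L^1}+\int_{[0,t)}(t-s)|D(s)|\,d\mu(s)$. We iterate this inequality. By the inequality of arithmetic and geometric means,
\[
\int_{s_k<\dots<s_1<t}(t-s_1)(s_1-s_2)\cdots(s_{k-1}-s_k)\,d\mu^{\otimes k}\le\Big(\frac Tk\Big)^k\frac{M^k}{k!}\le\frac{(MT)^k}{(k!)^2}.
\]
The remainder of the iteration therefore tends to zero, and $\sum_k(MT)^k/(k!)^2\le\exp(2\sqrt{MT})$.
\end{proof}

\subsection{Jacobi Equations with Rough Coefficients}\label{ssec:rough}
Let $L$ be a c\`adl\`ag path of symmetric matrices with $L(0)=0$. The substitution $\zeta=\eta-L\xi$ turns the system $d\xi=\eta\,dt$, $d\eta=dL\,\xi$ into
\begin{equation}\label{eq:zeta}
\dot\xi=L\xi+\zeta,\qquad\dot\zeta=-L^2\xi-L\zeta .
\end{equation}
Let $G[L]$ be the fundamental matrix of \eqref{eq:zeta}. We define
\[
\J[L](t)\coloneqq\Sh(L(t))\,G[L](t),\qquad J_\sigma\coloneqq\J[L_\sigma].
\]
If $L$ is absolutely continuous, this is the fundamental matrix of $\ddot\xi=\dot L\xi$. In particular, $J_N=\J[L^N]$. A jump $Q$ of $L$ multiplies $\J[L]$ on the left by $\Sh(Q)$. We record three further properties.
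\begin{enumerate}[(J1)]
\item\label{J1} The map $L\mapsto G[L]$ is continuous from $L^2$ to the uniform topology, because the coefficients of \eqref{eq:zeta} then converge in $L^1$. Also $\det\J[L]=1$, because \eqref{eq:zeta} is trace-free.
\item\label{J2} The propagator $\J[L](t)\J[L](s)^{-1}$ depends only on $L-L(s)$ on $[s,t]$. To see this, replace $\zeta$ by $\zeta+L(s)\xi$.
\item\label{J3} If $1+\|L-L(s)\|\le a$ on $[s,t]$, this propagator has norm at most $a^2e^{Ca(t-s)}$. To see this, write \eqref{eq:zeta} in the variables $(\xi,\zeta/a)$.
\end{enumerate}

\section{The Limiting Process}\label{sec:limit}

\subsection{Construction}
Write $\Sigma^{\sigma,m}(t)$ for the finite sum in \eqref{eq:L}, and put $\Sigma^\infty(t)\coloneqq-2\pi\int_0^t\rho(Y)P\,ds$.

\begin{lemma}\label{lem:constr}
For $\sigma<\infty$, the sums $\Sigma^{\sigma,m}$ converge as $m\to\infty$ to a c\`adl\`ag process $\Sigma^\sigma$ with independent increments. If $\sigma_N\to\sigma\in[0,\infty]$ and $m_N/(1+\sigma_N)\to\infty$, then $\Sigma^{\sigma_N,m_N}\to\Sigma^\sigma$. Both limits hold in probability, uniformly on $[0,T]$.
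\end{lemma}

\begin{proof}
Let $0\leq m<m'$ with $m+\sigma>0$. The matrix $2z\otimes z-|z|^2P$ has mean zero on circles. Hence
\[
\EE\big(\Sigma^{\sigma,m'}(t)-\Sigma^{\sigma,m}(t)\big)=\Big(\frac{\sigma^2}{m^2+\sigma^2}-\frac{\sigma^2}{m'^2+\sigma^2}\Big)\Sigma^\infty(t).
\]
The centered difference is a martingale in $t$. Since $|\Lambda_\sigma|\lesssim(|z|^2+\sigma^2)^{-1}$, Doob's inequality bounds the second moment of its supremum by $C/(m^2+\sigma^2)$.

For bounded $\sigma$, the contribution of $\{|z|\ge m\}$ is thus uniformly small when $m$ is large. The region $\{|z|<m\}$ contains finitely many points, all with $z\neq0$, and at each of them $\Lambda_\sigma$ is continuous in $\sigma\in[0,\infty)$. This proves both assertions for finite $\sigma$. If $\sigma_N\to\infty$, take $m=0$ and $m'=m_N$ above.
\end{proof}

With this notation, we have for every $\sigma\in[0,\infty]$ that
\begin{equation}\label{eq:Lall}
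L_\sigma(t)=\int_0^t\big(\nabla F(Y)+2\pi\rho(Y)P\big)\,ds+\Sigma^\sigma(t).
\end{equation}

\subsection{Transverse Reduction}\label{ssec:trans}
For the rest of Section \ref{sec:limit}, we assume \eqref{eq:unif} and $\sigma<\infty$. Constants depend only on the quantities listed in Theorem \ref{thm:growth}. The estimates in the proof of Lemma \ref{lem:constr} then hold uniformly on all intervals of unit length.

Encounters have no effect on a displacement along the orbit, so we remove this direction. With $E$ and $f$ as in \eqref{eq:frame}, define the symmetric $2\times2$ process
\[
A(t)\coloneqq\int_0^t\Big(E^\top\nabla F(Y)E-\frac{3f\otimes f}{|V|^2}+2\pi\rho(Y)I\Big)ds+\lim_{m\to\infty}\sum_{\substack{(s,z)\in\Xi\\ s\le t,\ |z|<m}}E(s)^\top\Lambda_\sigma(s,z)E(s).
\]
The limit exists by the proof of Lemma \ref{lem:constr}. Let $J^\perp\coloneqq\J[A]$, which is a $4\times4$ matrix.

\begin{lemma}\label{lem:trans}
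Almost surely, $\|J^\perp(t)\|\le C\|J_\sigma(t)\|$ for all $t\geq0$.
\end{lemma}

\begin{proof}
By \ref{J1}, it is enough to prove this with both sums truncated at $|z|<m$, provided that $C$ does not depend on $m$. Write $H=\nabla F(Y)$. Then $dL_\sigma=H\,dt+d\tl L$, where $d\tl L=P\,d\tl L\,P$. Along a solution of \eqref{eq:limit},
\[
d(V\cdot\eta-F\cdot\xi)=\big(F\cdot\eta+V\cdot H\xi-HV\cdot\xi-F\cdot\eta\big)dt=0 .
\]
Consider a solution with $V\cdot\eta=F\cdot\xi$, and decompose $\xi=Ey+\alpha V$. Using \eqref{eq:frame}, we obtain
\[
\dot y=E^\top\eta-\alpha f,\qquad\dot\alpha=\frac{2f\cdot y}{|V|^2},\qquad\dot f=E^\top HV-\frac{F\cdot V}{|V|^2}f,\qquad V\cdot\eta=f\cdot y+\alpha F\cdot V.
\]
When we differentiate the first identity, the terms containing $\alpha$ cancel, and
\[
d\dot y=\Big(E^\top HE-\frac{3f\otimes f}{|V|^2}\Big)y\,dt+E^\top d\tl L\,E\,y=dA\,y.
\]
Any initial value $(y_0,\dot y_0)$ is produced by $\xi(0)=Ey_0$ and $\eta(0)=E\dot y_0+(f\cdot y_0)V/|V|^2$. The maps $(y_0,\dot y_0)\mapsto(\xi,\eta)(0)$ and $(\xi,\eta)(t)\mapsto(y,\dot y)(t)$ are uniformly bounded by \eqref{eq:unif}, which proves the lemma.
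\end{proof}

\subsection{A Spectral Gap}
For $g\in SL(4,\R)$, let $\Uc_g\varphi\coloneqq\varphi\circ g^{-1}$. This is a unitary operator on $L^2(\R^4)$. For $a>0$, define
\[
S_\theta\coloneqq\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},\qquad\Pi_a\coloneqq\frac1{2\pi}\int_0^{2\pi}\Uc_{\Sh(aS_\theta)}\,d\theta .
\]

\begin{lemma}\label{lem:two}
Let $\mathcal K$ be a compact set of triples $(a,a',B)$, where $a,a'>0$ and $B\in SL(4,\R)$ has an invertible upper right $2\times2$ block $B_{12}$. Then $\sup_{\mathcal K}\|\Pi_{a'}\Uc_B\Pi_a\|<1$.
\end{lemma}

\begin{proof}
Otherwise, there are $(a_n,a_n',B_n)\to(a,a',B)\in\mathcal K$ and unit vectors $\varphi_n$ with $\|\Pi_{a_n'}\Uc_{B_n}\Pi_{a_n}\varphi_n\|\to1$. Put $\psi_n=\Pi_{a_n}\varphi_n$, so that $\|\psi_n\|\to1$. For any $\varphi$,
\[
\frac1{4\pi^2}\iint\|\Uc_{\Sh(a(S_\theta-S_{\theta'}))}\varphi-\varphi\|^2\,d\theta\,d\theta'=2\big(\|\varphi\|^2-\|\Pi_a\varphi\|^2\big).
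\]
We apply this identity to $(a_n,\varphi_n)$ and to $(a_n',\Uc_{B_n}\psi_n)$. In both cases the right-hand side tends to zero, so along a subsequence the integrands tend to zero for a.e.\ $(\theta,\theta')$. Fix such a pair with $Q\coloneqq S_\theta-S_{\theta'}\neq0$. This matrix is symmetric and trace-free, hence invertible. Since $\Pi_{a_n}$ commutes with the shears,
\[
\|\Uc_{\Sh(a_nQ)}\psi_n-\psi_n\|\to0,\qquad\|\Uc_{\Sh(a_n'Q)}\Uc_{B_n}\psi_n-\Uc_{B_n}\psi_n\|\to0 .
\]

Push the measures $|\psi_n|^2dx$ forward to the projective space of $\R^4$, and let $\nu$ be a weak limit point. Then $\nu$ is a probability measure invariant under $\Sh(aQ)$, and $B_\ast\nu$ is invariant under $\Sh(a'Q)$. If $y\ne0$, then $\Sh(aQ)^k[y:y']=[y:y'+kaQy]\to[0:Qy]$, so $[y:y']$ is not recurrent. By the Poincar\'e recurrence theorem, both $\nu$ and $B_\ast\nu$ are carried by $\{y=0\}$. This is impossible, because the first component of $B(0,y')$ is $B_{12}y'\neq0$.
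\end{proof}

Let $g_k\coloneqq J^\perp(k+1)J^\perp(k)^{-1}$. By \ref{J2}, these matrices are independent.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that $\|\EE\,\Uc_{g_k}\|\le1-c$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Call a point of $\Xi$ \emph{marked} if $1\le|z|\le2$, and let $A'$ be the process $A$ with the marked points deleted. By the estimates in Lemma \ref{lem:constr}, there is $M$, independent of $k$, such that the oscillation of $A'$ on $[k,k+1]$ is at most $M$ with probability at least $1/2$.

Fix $s\in(0,1/3)$, small in terms of $M$. Let $\Omega_k$ be the event that this oscillation bound holds and that there are exactly two marked points with times in $[k,k+3s]$, one at a time $t_1\in(k,k+s)$ and one at a time $t_2\in(k+2s,k+3s)$. The marked points are independent of $A'$, so \eqref{eq:unif} gives $\PP(\Omega_k)\ge c_1>0$.

On $\Omega_k$, let $B$ be the propagator over the open interval $(t_1,t_2)$. By \eqref{eq:zeta},
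\[
\|B\|\le C_M,\qquad B_{12}=(t_2-t_1)\big(I+O_M(s)\big).
\]
For small $s$, the block $B_{12}$ therefore has a uniformly bounded inverse. If $\theta_i$ is the polar angle of $E(t_i)^\top z_i$, then the jump of $A$ at $t_i$ is
\[
a_iS_{\theta_i}-\frac{2\sigma^2}{|V(t_i)|(|z_i|^2+\sigma^2)^2}I,\qquad a_i=\frac{2|z_i|^2}{|V(t_i)|(|z_i|^2+\sigma^2)^2}.
\]
The numbers $a_i$ lie in a fixed compact subset of $(0,\infty)$.

Condition on everything except $\theta_1$ and $\theta_2$, which are independent and uniform. Since shears commute,
\[
g_k=B''\,\Sh(a_2S_{\theta_2})\,B\,\Sh(a_1S_{\theta_1})\,B',
\]
where $B,B',B''$ do not depend on the two angles. The conditional expectation of $\Uc_{g_k}$ is $\Uc_{B''}\Pi_{a_2}\Uc_B\Pi_{a_1}\Uc_{B'}$. By Lemma \ref{lem:two}, its norm is at most $1-c_2$ for some $c_2>0$. The lemma follows with $c=c_1c_2$.
\end{proof}

\subsection{Exponential Growth}\label{ssec:growth}

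\begin{prop}\label{prop:growth}
There are $0<\gamma<\gamma'$ and $C$ such that for all $t>0$,
\[
\PP\big(e^{\gamma t}<\|J_\sigma(t)\|<e^{\gamma't}\big)\ge1-Ce^{-\gamma t}.
\]
\end{prop}

\begin{proof}
Independence and Lemma \ref{lem:gap} give $\|\EE\,\Uc_{J^\perp(t)}\|\le(1-c)^{\lfloor t\rfloor}$. Let $\chi_r$ be the indicator of the ball $B(0,r)\subset\R^4$. The quantity $\langle\Uc_{J^\perp(t)}\chi_1,\chi_r\rangle$ is nonnegative, and it equals $\|\chi_1\|^2$ when $\|J^\perp(t)\|\le r$. Since $\|\chi_r\|=r^2\|\chi_1\|$,
\[
\PP(\|J^\perp(t)\|\le r)\le r^2(1-c)^{\lfloor t\rfloor}.
\]
By Lemma \ref{lem:trans}, we get $\PP(\|J_\sigma(t)\|\le e^{\gamma t})\le Ce^{-\gamma t}$ with $\gamma=\frac13|\ln(1-c)|$.

For the upper bound, let $g$ be the propagator of $J_\sigma$ over an interval of length at most one. Delete the points with $|z|<1$ from $L_\sigma$, and let $a-1$ be the oscillation of the remaining process on this interval. That process is a bounded drift plus a compensated Poisson sum with bounded jumps and bounded variance. By the exponential formula and Doob's inequality, all exponential moments of $a$ are bounded, uniformly in the interval. Applying \ref{J3} between the deleted points gives
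\[
\|g\|\le a^2e^{Ca}\prod_{\text{deleted points}}a^2\big(1+\|\Lambda_\sigma(s,z)\|\big).
\]
The deleted points are independent of $a$, and $\|\Lambda_\sigma\|^{1/2}\le C/|z|$ is integrable on the unit disk. The exponential formula now yields $\EE(\|g\|^{1/2}\,|\,a)\le e^{Ca}$, and so $\EE\|g\|^{1/2}\le C$. By independence, $\EE\|J_\sigma(t)\|^{1/2}\le C^{t+1}$. Markov's inequality finishes the proof if $\gamma'$ is large.
\end{proof}

\section{Key Proposition}\label{sec:key}
We now prove Proposition \ref{prop:key}. We abbreviate $\ep=\ep_N$, $K=K_\ep$, and $X=X_N$, and we fix the parameters
\begin{equation}\label{eq:param}
\delta\coloneqq\frac1{100},\qquad R\coloneqq N^{-1/2+\delta},\qquad h\coloneqq N^{-1/10}.
\end{equation}
A time $t\in[0,T]$ is called \emph{regular} if $\dist(t,\Sc)\ge h$. The other times have total measure $O(h)$. By passing to subsequences, we may assume that one of the following cases holds for all $N$.
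\begin{enumerate}[(A)]
\item $\ep\le N^{-1/2+\delta/2}$. In this case, we set $U\coloneqq\{d<R\}$ and $r\coloneqq R$.
\item $\ep>N^{-1/2+\delta/2}$, which forces $\sigma=\infty$. In this case, we set $U\coloneqq\emptyset$ and $r\coloneqq\ep$.
\end{enumerate}
In both cases, $d+\ep\ge r$ outside $U$, $r\to0$, and $Nr^2\to\infty$. Case (B) is settled at the end of Step 2.

\subsection{Step 1: Splitting the Masses}
Let $\varpi\coloneqq\int_U\rho$, which is $O(R^2)$ by \eqref{eq:vol}. Let $b_1,\dots,b_N$ be independent points with density $\rho1_{U^c}/(1-\varpi)$, and define
\[
F^\far(x)\coloneqq\frac1N\sum_{j=1}^NK(x-b_j).
\]
In case (B), we may take $F_N=F^\far$.

In case (A), let $(t_j,q_j)_{1\le j\le n}$, with $t_1<\dots<t_n$, be a Poisson process, independent of the $b_j$, with intensity
\begin{equation}\label{eq:int}
N\rho(Y(t))|V(t)|\,dt\,dq\qquad\text{on}\quad\{0\le t\le T,\ q\in V(t)^\perp,\ |q|<R\}.
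\end{equation}

\begin{lemma}\label{lem:split}
In case (A), the law of the unordered sample $\{a_1,\dots,a_N\}$ is within $o(1)$, in total variation, of the law of
\[
\{Y(t_j)+q_j:j\le n\}\cup\{b_1,\dots,b_{N-n}\}.
\]
Moreover, w.h.p.,
\begin{equation}\label{eq:good1}
n\le N^{2\delta}\ln N,\qquad\text{every $t_j$ is regular},\qquad d(b_j)\ge h\quad\text{for }N-n<j\le N.
\end{equation}
\end{lemma}

\begin{proof}
For large $N$, the map $(t,q)\mapsto Y(t)+q$ is injective when restricted to regular times. Indeed, if a point $a$ has preimages at regular times $t$ and $t'$, then $|t-t'|\lesssim R$ by \eqref{eq:chord}. The function $s\mapsto(a-Y(s))\cdot V(s)$ vanishes at $t$ and $t'$ and has derivative $-|V|^2+O(R)$ between them, so $t=t'$.

By \eqref{eq:frame}, the Jacobian of this map is $|V(t)|+O(R)$. If a point of $U$ has a nearest point $Y(t)$ with $t$ regular, then it lies in the image. The other points of $U$ fill a volume $O(R^2h)$. Since $\rho$ is Lipschitz near $\Gamma$, the image of the measure \eqref{eq:int} differs from $N\rho1_U$ by $O(NR^3+NR^2h)=o(1)$ in total variation.

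The number of sample points in $U$ is binomial, and its law is within $\varpi$ of the Poisson law with mean $N\varpi$. Given this number, the points inside and outside $U$ are independent samples from the normalized restrictions of $\rho$. This proves the first assertion.

Finally, $\EE n\lesssim N^{2\delta}$. The expected numbers of indices violating the second and third conditions in \eqref{eq:good1} are $O(N^{2\delta}h)$ and $O(N^{2\delta}h^2)$, respectively.
\end{proof}

In case (A), we may therefore put $a_j\coloneqq Y(t_j)+q_j$ for $j\leq n$ and work with the field
\begin{equation}\label{eq:FN}
F_N=F^\far+\frac1N\sum_{j=1}^nK(\cdot-a_j)-\frac1N\sum_{j=N-n+1}^NK(\cdot-b_j).
\end{equation}

\subsection{Step 2: The Far Field}
Define
\[
k_m(t)\coloneqq\frac1N\sum_{j=1}^N(|Y(t)-b_j|+\ep)^{-2-m},\qquad g(t)\coloneqq\int_0^t(F^\far-F)(Y)\,ds.
\]
By \eqref{eq:K},
\begin{equation}\label{eq:farLip}
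|\nabla^mF^\far(x)|\lesssim k_m(t)\qquad\text{if }|x-Y(t)|\le r/2,\quad m=1,2.
\end{equation}
Let $\bar H\coloneqq\nabla F(Y)+2\pi\rho(Y)P$ in case (A), and $\bar H\coloneqq\nabla F(Y)$ in case (B). We call a random function \emph{negligible} if it tends to zero in probability, both in $L^2([0,T])$ and at each point of $\Tc$.

\begin{lemma}\label{lem:far}
The function $t\mapsto\int_0^t(\nabla F^\far(Y)-\bar H)\,ds$ is negligible. Furthermore, w.h.p.,
\begin{equation}\label{eq:good2}
\|k_1\|_{L^1}\le|\ln r|^{5/4},\qquad\|k_2\|_{L^1}\le\frac{|\ln r|}r,\qquad\|g\|_{L^1}\lesssim N^{-1/2}|\ln r|+\ep^{3/2}.
\end{equation}
In case (A), we also have $\|g\|_{L^\infty}\le N^{-1/4}$ w.h.p.
\end{lemma}

\begin{proof}
Since $\rho$ is bounded, $\EE k_1(t)\lesssim|\ln r|$ and $\EE k_2(t)\lesssim1/r$. Markov's inequality gives the first two bounds in \eqref{eq:good2}.

\emph{Fluctuations.} Let $\Phi_m(t)\coloneqq\nabla^mF^\far(Y(t))-\EE\nabla^mF^\far(Y(t))$. By independence and \eqref{eq:vol},
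\[
\EE\Big|\int_0^t\Phi_m\,ds\Big|^2\lesssim\frac1N\int_{U^c}\frac{\rho(a)\,da}{(d(a)+\ep)^{2+2m}}\lesssim\begin{cases}|\ln r|/N,&m=0,\\ 1/(Nr^2),&m=1.\end{cases}
\]
In case (A), we also have $\EE|\Phi_0(t)|^2\lesssim1/(NR)=N^{-1/2-\delta}$. By Markov's inequality, all remaining assertions will follow once we show that
\begin{equation}\label{eq:bias}
\int_0^T|\EE F^\far(Y)-F(Y)|\,dt\lesssim N^{-1/2}+\ep^{3/2},\qquad\int_0^T|\EE\nabla F^\far(Y)-\bar H|\,dt\to0.
\end{equation}

\emph{The mean in case (B).} Here $\EE F^\far=K_\ep\ast\rho=\phi_\ep\ast F$, where $\phi_\ep(x)=\frac{3}{4\pi}\ep^2(|x|^2+\ep^2)^{-5/2}$ is an even probability density. Since $F$ is bounded, and is $C^{1,1/2}$ near $\Gamma$, we have $\phi_\ep\ast F-F=O(\ep^{3/2})$ and $\nabla(\phi_\ep\ast F)\to\nabla F$, uniformly on $\Gamma$.

\emph{The mean in case (A).} We may drop the factor $(1-\varpi)^{-1}=1+O(R^2)$. We may also replace $K_\ep$ by $K_0$. By \eqref{eq:K}, this changes the force by $O(\ep^2/R)=O(N^{-1/2})$ and its gradient by $O(\ep^2/R^2)=o(1)$. We are left with $F-K_0\ast(\rho1_U)$. At every time, its difference from $F$ at $Y(t)$ is $O(R)$ by \eqref{eq:vol}, and its gradient is $O(\ln N)$. The times which are not regular thus contribute $O(hR)$ and $O(h\ln N)$ to the two integrals in \eqref{eq:bias}, which is acceptable.

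Let $t$ be regular, and let $\mathcal C$ be the infinite solid cylinder of radius $R$ around the tangent line at $Y(t)$. By Gauss's law, $K_0\ast1_{\mathcal C}(x)=-2\pi P(t)(x-Y(t))$ in $\mathcal C$. Write
\[
\rho1_U=\rho(Y(t))1_{\mathcal C}+\omega,\qquad|\omega|\lesssim|\rho-\rho(Y(t))|1_{\mathcal C}+1_{U\triangle\mathcal C}.
\]
The first term exerts no force at $Y(t)$, and its gradient accounts for the term $2\pi\rho P$ in $\bar H$. The function $\omega$ is Lipschitz near $Y(t)$ and vanishes at $Y(t)$. Hence, for $m=0,1$,
\[
|\nabla^m(K_0\ast\omega)(Y(t))|\lesssim\int|Y(t)-a|^{-2-m}|\omega(a)|\,da .
\]

We split this integral at distance $\ell\coloneqq R^{4/5}\ll h$ from $Y(t)$. By \eqref{eq:vol}, the outer part is $O(R^2\ell^{-1-m})$. In the inner part, the variation of $\rho$ contributes $O(R^{2-m}\ln N)$. By \eqref{eq:chord}, the only points of $\Gamma$ within $2\ell$ of $Y(t)$ have parameters $s=t+O(\ell)$. On $B(Y(t),\ell)$, the distances to $\Gamma$ and to the tangent line therefore differ by $O(\ell^2)$. So $U\triangle\mathcal C$ meets this ball in a set of volume $O(R\ell^3)$, which is disjoint from $B(Y(t),R)$. This set contributes $O(\ell^3R^{-1-m})$.

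The total is $O(R^{6/5})=O(N^{-1/2})$ for $m=0$ and $O(R^{2/5})$ for $m=1$. This proves \eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in case (B)]
As long as $D\coloneqq X-Y$ satisfies $|D|\le r/2$, the bound \eqref{eq:farLip} gives $|\dot D(t)|\le|g(t)|+C\int_0^tk_1|D|\,ds$. In this case $N^{-1/2}\le r^{1+\delta}$. So Lemma \ref{lem:gron} and \eqref{eq:good2} give, w.h.p.,
\[
|D|\lesssim r^{1+\delta}|\ln r|\exp(C|\ln r|^{5/8})\leq r^{1+\delta/2}.
\]
By continuity, this holds on all of $[0,T]$. Consequently,
\[
\int_0^T|\nabla F^\far(X)-\nabla F^\far(Y)|\,dt\lesssim r^{1+\delta/2}\|k_2\|_{L^1}\to0.
\]
By Lemma \ref{lem:far}, $L^N-L_\infty$ is negligible.
\end{proof}

\subsection{Step 3: The Causal Path}
From now on, we are in case (A). Let $\tl X$ be the continuous path with the same initial data as $Y$ which solves
\begin{equation}\label{eq:causal}
\ddot{\tl X}=F^\far(\tl X)+\sum_{j=1}^n\kappa(t_j,p_j)\,\delta_{t_j},\qquad p_j\coloneqq w_j-q_j,\qquad w_j\coloneqq P(t_j)D(t_j).
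\end{equation}
Here $D\coloneqq\tl X-Y$, the impulse $\kappa$ is defined in \eqref{eq:line}, and $\delta_{t_j}$ is the Dirac mass at $t_j$. We run \eqref{eq:causal} until the first time $\tau$ at which $|D|=R/4$, and we set $\tau=T$ if there is no such time. After $\tau$, we keep $D$ constant. Then $w_j$ and $p_j$ are defined for all $j$, and $|w_j|\le R/4$. For $t_j\leq\tau$, the vector $p_j=P(t_j)(\tl X(t_j)-a_j)$ is the impact vector of the $j$th encounter.

Let $\Fc_j$ be the $\sigma$-algebra generated by $(b_i)_{i\le N}$, $n$, $(t_i)_{i\le n}$, and $q_1,\dots,q_j$. Then $w_j$ is $\Fc_{j-1}$-measurable. Given $\Fc_{j-1}$, the point $q_j$ is uniform on the disk of radius $R$ in $V(t_j)^\perp$. Revealing scatterers in the order in which they are met is a familiar device for Lorentz gases of finite range; see for instance \cite{LT}. Define
\[
u_j\coloneqq\begin{cases}p_j,&|p_j|<R,\\ q_j,&|p_j|\ge R.\end{cases}
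\]

\begin{lemma}\label{lem:poisson}
The points $(t_j,u_j)$ form a Poisson process with intensity \eqref{eq:int}. Moreover, w.h.p.,
\begin{equation}\label{eq:good3}
|p_j|\geq|u_j|\ge p_\ast\coloneqq\frac{1}{\sqrt N\ln N}\quad\forall j\leq n,\qquad\sum_{j=1}^n\frac1{N|p_j|^2}\le(\ln N)^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $w_j$. On the lens $\{|q|<R,\ |w_j-q|<R\}$, the map $q_j\mapsto u_j$ is the point reflection $q\mapsto w_j-q$, which maps the lens onto itself. On the rest of the disk, it is the identity. It therefore preserves the uniform measure, and $u_j$ is uniform given $\Fc_{j-1}$. Since $u_j$ is $\Fc_j$-measurable, the $u_j$ are independent and uniform given the times. This is the first assertion.

The inequality $|p_j|\ge|u_j|$ holds by definition. The expected number of points with $|u_j|<p_\ast$ is $O((\ln N)^{-2})$. The expected sum of $1/(N|u_j|^2)$ over the other points is $O(\ln N)$. Markov's inequality gives \eqref{eq:good3}.
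\end{proof}

\begin{lemma}\label{lem:causal}
W.h.p., $\tau=T$, and on $[0,T]$,
\begin{equation}\label{eq:good4}
|D|\le N^{-1/2+o(1)},\qquad|\dot D|\lesssim N^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa(t,\cdot)$ is odd, the sum $\sum_{t_j\le t}\kappa(t_j,u_j)1_{|u_j|\ge p_\ast}$ is a martingale in $t$. Its variance is $O(N^{-1}\ln N)$. By Doob's inequality and \eqref{eq:good3}, w.h.p.,
\[
\sup_{t\le T}\Big|\sum_{t_j\le t}\kappa(t_j,u_j)\Big|\le N^{-1/2}\ln N.
\]

If $|p_j|\ge R$, then $|u_j|=|q_j|\ge R-|w_j|\ge3R/4$. Therefore
\[
|\kappa(t_j,p_j)-\kappa(t_j,u_j)|\lesssim\frac{1_{|p_j|\ge R}}{NR},\qquad\PP(|p_j|\ge R\,|\,\Fc_{j-1})\lesssim\frac{|w_j|}R.
\]
The differences between these indicators and their conditional probabilities add up to a martingale whose second moment is at most $\EE n\lesssim N^{2\delta}$. W.h.p., its maximum is at most $N^\delta\ln N$. As $N^\delta/(NR)=N^{-1/2}$, we obtain w.h.p.\ that for all $t$,
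\[
\Big|\sum_{t_j\le t}\kappa(t_j,p_j)\Big|\lesssim N^{-1/2}\ln N+\frac1{NR^2}\sum_{t_j\le t}|D(t_j)|.
\]

Combining this with \eqref{eq:causal} and \eqref{eq:farLip}, we find for $t\le\tau$ that
\begin{equation}\label{eq:Ddot}
|\dot D(t)|\lesssim|g(t)|+N^{-1/2}\ln N+\int_{[0,t]}|D|\,d\mu,\qquad\mu\coloneqq k_1\,dt+N^{-2\delta}\sum_{j=1}^n\delta_{t_j}.
\end{equation}
By \eqref{eq:good1} and \eqref{eq:good2}, the mass of $\mu$ is $O((\ln N)^{5/4})$, and $\|g\|_{L^1}\lesssim N^{-1/2}\ln N$. Lemma \ref{lem:gron} gives
\[
\sup_{[0,\tau]}|D|\lesssim N^{-1/2}(\ln N)\exp\big(C(\ln N)^{5/8}\big)\ll R.
\]
Hence $\tau=T$. The bound on $\dot D$ follows from \eqref{eq:Ddot} and $\|g\|_{L^\infty}\le N^{-1/4}$.
\end{proof}

\subsection{Step 4: Comparison with the True Orbit}
This step is deterministic. We assume \eqref{eq:good1}, \eqref{eq:good2}, \eqref{eq:good3}, and \eqref{eq:good4}, and we take $N$ large.

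Approximate the $j$th encounter by the straight line
\[
\lambda_j(t)\coloneqq\tl X(t_j)-a_j+(t-t_j)V(t_j)=p_j+(t-t_j')V(t_j),\qquad t\in\R.
\]
Here $|t_j'-t_j|\lesssim|D(t_j)|\le N^{o(1)}p_\ast$. It follows that
\begin{equation}\label{eq:lam}
|\lambda_j(t)|\ge N^{-o(1)}\big(N^{-1/2}+|t-t_j|\big),\qquad\int_\R\frac{dt}{|\lambda_j|^{m}}\lesssim|p_j|^{1-m}\quad(m=2,3,4).
\end{equation}
The error made in concentrating a passage at the single time $t_j$ is
\[
e_{j,m}(t)\coloneqq\frac1N\int_0^t\nabla^mK(\lambda_j)\,ds-\frac{1_{t\ge t_j}}N\int_\R\nabla^mK(\lambda_j)\,ds,\qquad m=0,1.
\]
By \eqref{eq:K}, \eqref{eq:lam}, and $t_j\ge h$,
\begin{equation}\label{eq:ejm}
|e_{j,m}(t)|\le N^{-1+o(1)}\Big(\big(N^{-1/2}+|t-t_j|\big)^{-1-m}+h^{-1-m}\Big).
\end{equation}

\begin{lemma}\label{lem:true}
The orbit $X$ exists on $[0,T]$, and $\Delta\coloneqq X-\tl X$ satisfies $|\Delta|\le N^{-0.55}$. For $m=0,1$ and $j\le n$, we have on $[0,T]$ that
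\begin{equation}\label{eq:comp}
|\nabla^mK(X-a_j)-\nabla^mK(\lambda_j)|\lesssim\frac{|\Delta|}{|\lambda_j|^{3+m}}+\frac{hN^{o(1)}}{|\lambda_j|^{2+m}}+h^{-2-m}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the maximal initial interval on which $X$ exists and $|\Delta|\le N^{-0.55}$. On this interval, $|X-Y|\le R/2$.

If $|t-t_j|\le h$, then \eqref{eq:good4} and \eqref{eq:lam} give
\[
|\tl X(t)-a_j-\lambda_j(t)|\lesssim(h+N^{-1/4})|t-t_j|\le hN^{o(1)}|\lambda_j(t)|.
\]
Also $|\Delta|\ll p_\ast\le|\lambda_j|$. Hence $|X-a_j-\lambda_j|\le|\lambda_j|/2$, and \eqref{eq:comp} follows from the mean value theorem. If $|t-t_j|>h$, then $|\lambda_j(t)|\gtrsim h$. Since $t_j$ is regular, \eqref{eq:chord} also gives $|X(t)-a_j|\gtrsim h$. So \eqref{eq:comp} holds in this case too. By \eqref{eq:good1}, the masses in the last sum of \eqref{eq:FN} stay at distance at least $h/2$ from $X$. In particular, $X$ keeps a positive distance from all masses.

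We subtract \eqref{eq:causal} from $\ddot X=F_N(X)$ and integrate. Using \eqref{eq:FN}, \eqref{eq:line}, \eqref{eq:farLip}, and \eqref{eq:comp}, we get
\[
|\dot\Delta(t)|\lesssim e(t)+\int_0^t\Big(k_1+\frac1N\sum_{j=1}^n\frac1{|\lambda_j|^3}\Big)|\Delta|\,ds,
\]
where
\[
e(t)\coloneqq hN^{o(1)}\sum_{j=1}^n\frac1{N|p_j|}+\frac n{Nh^2}+\sum_{j=1}^n|e_{j,0}(t)|.
\]
By \eqref{eq:good2}, \eqref{eq:good3}, and \eqref{eq:lam}, the coefficient of $|\Delta|$ has integral $O((\ln N)^{5/4})$. Since $|p_j|\le2R$, we have $\sum_j1/(N|p_j|)\le2R(\ln N)^{5/4}$. In view of \eqref{eq:param} and \eqref{eq:ejm}, the three terms of $e$ have $L^1$ norms at most
\[
N^{-0.59+o(1)},\qquad N^{-0.78+o(1)},\qquad N^{-0.88+o(1)}.
\]
Lemma \ref{lem:gron} now gives $|\Delta|\le N^{-0.59+o(1)}$. This is strictly better than the assumed bound, so the maximal interval is $[0,T]$.
\end{proof}

\subsection{Step 5: Conclusion}
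By Lemmas \ref{lem:causal} and \ref{lem:true}, w.h.p.\ the orbit exists on $[0,T]$ and $|X-Y|\le N^{-1/2+o(1)}$. It remains to identify $L^N$. We consider the three parts of \eqref{eq:FN} in turn.

For the far field, \eqref{eq:farLip} and \eqref{eq:good2} give
\[
\int_0^T|\nabla F^\far(X)-\nabla F^\far(Y)|\,dt\le N^{-1/2+o(1)}\|k_2\|_{L^1}\le N^{-\delta+o(1)}.
\]
By Lemma \ref{lem:far}, its contribution to $L^N$ is $\int_0^t\bar H\,ds$ up to a negligible function. The last sum in \eqref{eq:FN} contributes $O(n/(Nh^3))=o(1)$.

For the masses in the tube, \eqref{eq:comp}, \eqref{eq:lam}, and \eqref{eq:good3} give
\[
\frac1N\sum_{j=1}^n\int_0^T|\nabla K(X-a_j)-\nabla K(\lambda_j)|\,dt\lesssim\Big(\frac{N^{-0.55}}{p_\ast}+hN^{o(1)}\Big)(\ln N)^{5/4}+\frac n{Nh^3}=o(1).
\]
By \eqref{eq:ejm}, $\|e_{j,1}\|_{L^2}\le N^{-1/4+o(1)}$. Since $\Tc\subset\Sc$ and $t_j$ is regular, we also have $|e_{j,1}(t)|\le N^{-4/5+o(1)}$ for $t\in\Tc$. So $\sum_je_{j,1}$ is negligible. By \eqref{eq:line}, the masses in the tube therefore contribute
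\[
\sum_{t_j\le t}\Lambda_{\sigma_N}(t_j,\sqrt Np_j),\qquad\sigma_N\coloneqq\ep\sqrt N,
\]
up to a negligible function.

We next replace $p_j$ by $u_j$. If the two differ, then both have length at least $3R/4$, and the $j$th term changes by $O(N^{-2\delta})$. By \eqref{eq:good4}, such an index has $|q_j|\ge R-N^{-1/2+\delta/2}$. The expected number of points in this annulus is $O(N^{3\delta/2})$, so the total change is negligible.

By Lemma \ref{lem:poisson}, the points $(t_j,\sqrt Nu_j)$ have the law of $\Xi$ restricted to $\{t\leq T,\ |z|<N^\delta\}$. We have thus shown that $L^N$ differs by a negligible function from a process with the law of
\[
\int_0^t\big(\nabla F(Y)+2\pi\rho(Y)P\big)\,ds+\Sigma^{\sigma_N,N^\delta}(t).
\]
In case (A), $\sigma_N\le N^{\delta/2}$. By Lemma \ref{lem:constr} and \eqref{eq:Lall}, this process converges to $L_\sigma$ in probability, uniformly on $[0,T]$. This completes the proof of Proposition \ref{prop:key}.\qed

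\section{Proof of Main Results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:conv}}
The assertions about $X_N$ are contained in Proposition \ref{prop:key}. Let $\Tc\subset[0,T]$ be finite. Whenever $X_N$ exists on $[0,T]$,
\[
J_N(t)=\Sh(L^N(t))\,G[L^N](t)\qquad\forall t\in\Tc .
\]
By \ref{J1}, the right-hand side is a continuous function of $(L^N,(L^N(t))_{t\in\Tc})$ in the topology of Proposition \ref{prop:key}. The continuous mapping theorem shows that $(J_N(t))_{t\in\Tc}$ converges in law to $(J_\sigma(t))_{t\in\Tc}$.\qed

\subsection{Proof of Theorem \ref{thm:growth}}
Fix $t>0$. By Theorem \ref{thm:conv} with $T=t$, the matrix $J_N(t)$ converges in law to $J_\sigma(t)$. The set $\{J:e^{\gamma t}<\|J\|<e^{\gamma't}\}$ is open. The portmanteau theorem and Proposition \ref{prop:growth} give
\[
\liminf_{N\to\infty}\PP\big(e^{\gamma t}<\|J_N(t)\|<e^{\gamma't}\big)\ge\PP\big(e^{\gamma t}<\|J_\sigma(t)\|<e^{\gamma't}\big)\ge1-Ce^{-\gamma t},
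\]
with constants that do not depend on $t$.\qed

\begin{thebibliography}{99}

\bibitem{BH} W.~Braun and K.~Hepp, \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles}, Comm. Math. Phys. 56 (1977), 101--113.

\bibitem{DC} P.~Di Cintio and L.~Casetti, \emph{$N$-body chaos and the continuum limit in numerical simulations of self-gravitating systems, revisited}, Mon. Not. R. Astron. Soc. 489 (2019), 5876--5888.

\bibitem{DR} C.~C. Dyer and R.~C. Roeder, \emph{The distance-redshift relation for universes with no intergalactic medium}, Astrophys. J. 174 (1972), L115--L117.

\bibitem{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{Gol} I.~Goldsheid, \emph{Exponential growth of products of non-stationary Markov-dependent matrices}, Int. Math. Res. Not. IMRN (2022).

\bibitem{GHH} J.~Goodman, D.~C. Heggie, and P.~Hut, \emph{On the exponential instability of $N$-body systems}, Astrophys. J. 415 (1993), 715--733.

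\bibitem{GS} V.~G. Gurzadyan and G.~K. Savvidy, \emph{Collective relaxation of stellar systems}, Astron. Astrophys. 160 (1986), 203--210.

\bibitem{HL} Z.~He and Z.~Lin, \emph{The mean-field limit for the three-dimensional Coulomb system with independent initial data}, arXiv:2612.42283; \emph{The Newtonian mean-field limit with independent initial data}, arXiv:2612.43694.

\bibitem{HM} M.~Hemsendorf and D.~Merritt, \emph{Instability of the gravitational $N$-body problem in the large-$N$ limit}, Astrophys. J. 580 (2002), 606--609.

\bibitem{HW} D.~E. Holz and R.~M. Wald, \emph{New method for determining cumulative gravitational lensing effects in inhomogeneous universes}, Phys. Rev. D 58 (1998), 063501.

\bibitem{KSi} H.~E. Kandrup and I.~V. Sideris, \emph{Chaos and the continuum limit in the gravitational $N$-body problem: Integrable potentials}, Phys. Rev. E 64 (2001), 056209.

\bibitem{KS} H.~E. Kandrup and H.~Smith, Jr., \emph{On the sensitivity of the $N$-body problem to small changes in initial conditions}, Astrophys. J. 374 (1991), 255--265.

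\bibitem{KP} H.~Kesten and G.~C. Papanicolaou, \emph{A limit theorem for stochastic acceleration}, Comm. Math. Phys. 78 (1980), 19--63.

\bibitem{LP} D.~Lazarovici and P.~Pickl, \emph{A mean field limit for the Vlasov--Poisson system}, Arch. Ration. Mech. Anal. 225 (2017), 1201--1231.

\bibitem{LT} C.~Lutsko and B.~T\'oth, \emph{Invariance principle for the random Lorentz gas---beyond the Boltzmann--Grad limit}, Comm. Math. Phys. 379 (2020), 589--632.

\bibitem{Miller} R.~H. Miller, \emph{Irreversibility in small stellar dynamical systems}, Astrophys. J. 140 (1964), 250--256.

\bibitem{NSV} A.~Nota, S.~Simonella, and J.~J.~L. Vel\'azquez, \emph{On the theory of Lorentz gases with long range interactions}, Rev. Math. Phys. 30 (2018), 1850007.

\bibitem{PRT} A.~O. Petters, B.~Rider, and A.~M. Teguia, \emph{A mathematical theory of stochastic microlensing. II. Random images, shear, and the Kac--Rice formula}, J. Math. Phys. 50 (2009), 122501.

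\bibitem{VM} M.~Valluri and D.~Merritt, \emph{Orbital instability and relaxation in stellar systems}, in The Chaotic Universe, World Scientific, 2000.

\bibitem{Vir} A.~D. Virtser, \emph{On products of random matrices and operators}, Theory Probab. Appl. 24 (1980), 367--377.

\bibitem{Zel} Ya.~B. Zel'dovich, \emph{Observations in a universe homogeneous in the mean}, Soviet Astron. 8 (1964), 13--16.

\end{thebibliography}

\end{document}
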